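\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\add}{add}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\eL}{\mathbf{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\cantor}{{}^\omega 2}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{\mathbin{{}^\frown}}

\begin{document}

\title[An optimally indestructible co-analytic \emph{med} family]{An optimally indestructible co-analytic maximal eventually different family}
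\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a co-analytic family of pairwise eventually different constructible functions from $\bbN$ to $\bbN$ which is maximal if and only if the constructible reals are non-meager. Over $\eL$, it is therefore destroyed only by the forcings which destroy every such family. An equally indestructible family exists whenever there is a Sierpi\'nski set of size continuum. Under Martin's Axiom, one family is preserved by every proper forcing which preserves any such family. Neither of the last two conclusions is provable in ZFC.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Two functions in $\baire$ are \emph{eventually different} if they agree in only finitely many places. A set of pairwise eventually different functions is an \emph{ed family}, and an \emph{ed} family which is maximal under inclusion is a \emph{med family}. Horowitz and Shelah \cite{HS} constructed a Borel \emph{med} family, and Schrittesser \cite{Sch} a closed one. However, an analytic \emph{med} family contains a perfect set, so it has size $\cc$ and ceases to be maximal as soon as a real is added (see \cite[Section~3]{FSw}). For families which are small, or which stay maximal under forcing, the best possible complexity is thus co-analytic.

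Fischer and Schrittesser \cite{FS} showed that in $\eL$ there is a $\Pi^1_1$ \emph{med} family which is indestructible by countable support iterations and products of Sacks forcing. Fischer and Switzer \cite{FSw} introduced \emph{tight} families. They obtained a $\Pi^1_1$ \emph{med} family in $\eL$ which is preserved by Cohen forcing, and by countable support iterations of Miller forcing, partition forcing and several other proper forcings. Sacks indestructibility is studied further in \cite{FSc}, and co-analytic witnesses for related notions in \cite{MS}.

Such results face one obvious limit: a forcing which adds a function eventually different from all ground model functions destroys every \emph{med} family. We show that over $\eL$ there is no other limit, and that one co-analytic family witnesses this.

\begin{thm}\label{t.coanalytic}
There is a $\Pi^1_1$ \emph{ed} family $\E\subseteq\eL$, whose definition gives the same set in all outer models of $\eL$, such that in every such model the following are equivalent:
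\begin{enumerate}[(a)]
\item $\E$ is maximal;
\item there is no eventually different real over $\eL$, that is, $\baire\cap\eL$ is non-meager;
\item there is a $\Sigma^1_2$ \emph{med} family without perfect subsets.
\end{enumerate}
In particular $\E$ is a \emph{med} family in $\eL$, and there it is $\bbP$-indestructible if and only if $\bbP$ does not add an eventually different real. The theorem relativizes to any real parameter.
\end{thm}

The forcing $\bbP$ is arbitrary; it need not be proper, definable or ${}^\omega\omega$-bounding. The theorem also determines, in ZFC, the least size of a co-analytic \emph{med} family (Corollary~\ref{c.size}).

The closest result we know concerns almost disjoint families. In his solution of Roitman's problem, Pelayo-G\'omez \cite{PG} constructs from $\mathfrak d=\aleph_1$ a \emph{mad} family which stays maximal in every outer model in which the ground model functions are dominating. In that setting the obvious necessary condition is not sufficient: by a theorem of Shelah, under CH each \emph{mad} family is destroyed by a forcing which adds no dominating real (see the discussion in \cite{PG}). Our construction is different from that of \cite{PG}.

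\medskip

If definability is set aside, one would like the same indestructibility over every ground model. It turns out that it does not depend on CH, or on the family having size $\aleph_1$.

\begin{thm}\label{t.sierpinski}
Suppose there is a Sierpi\'nski set of size $\cc$. Then there is a \emph{med} family which remains maximal in an outer model $\W$ if and only if $\W$ contains no eventually different real over $\V$.
\end{thm}

The hypothesis follows from CH, and it can be forced over any model by adding $\cc$ random reals. So it is compatible with every possible value of $\cc$. Under Martin's Axiom there is also a best family.

\begin{thm}\label{t.MA}
Assume \textup{MA}. There is a \emph{med} family $\E$ which remains maximal in every proper forcing extension in which some \emph{med} family of the ground model remains maximal. If in addition $\cc\leq\aleph_2$, or there is no inner model with a measurable cardinal, then a proper forcing preserves $\E$ if and only if it does not add an eventually different real.
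\end{thm}

We give an exact criterion for the preservation of this family in Theorem~\ref{t.exact}. The additional hypothesis in Theorem~\ref{t.MA} cannot be dropped (Proposition~\ref{p.measurable}), and the conclusions of Theorems~\ref{t.sierpinski} and~\ref{t.MA} are not provable in ZFC:

\begin{thm}\label{t.negative}
\begin{enumerate}[(a)]
\item It is consistent, relative to \textup{ZFC}, that $\add(\mathcal N)=\cc=\aleph_2$ and a single ccc forcing with the Sacks property destroys every \emph{med} family.
\item In the Cohen model, every \emph{med} family is destroyed by a ccc forcing which preserves some other \emph{med} family.
\end{enumerate}
\end{thm}

All the positive results come from the following lemma, which reduces indestructibility to a topological property of a set of reals.

\begin{lem}\label{l.main}
Let $X\subseteq\cantor$ have size $\cc$, and let $\mathcal F$ be a non-empty family of $F_\sigma$ subsets of $\cantor$, each containing all but countably many points of $X$. There is an \emph{ed} family which is maximal in every outer model $\W$ such that
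\begin{enumerate}[(i)]
\item $\W$ contains no eventually different real over $\V$, and
\item in $\W$, every countable subset of $\cantor$ is disjoint from some member of $\mathcal F$.
\end{enumerate}
\end{lem}

The shape of our functions is taken from Horowitz and Shelah \cite{HS}: each one codes the initial segments of a real, except on a small set where it is altered in order to meet other functions. Here we code only the reals in $X$, and the alterations are made with the help of $\mathcal F$ and Baire category. No names for reals are enumerated.

\medskip

Section~\ref{s.prelim} fixes notation. Lemma~\ref{l.main} and Theorem~\ref{t.sierpinski} are proved in Section~\ref{s.sierpinski}, and Theorem~\ref{t.coanalytic} in Section~\ref{s.coanalytic}. Sections~\ref{s.MA} and~\ref{s.negative} contain the proofs of Theorems~\ref{t.MA} and~\ref{t.negative}. Section~\ref{s.open} lists what we leave open.

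\section{Notation and preliminaries}\label{s.prelim}

We identify functions with their graphs, so $f,g\in\baire$ are eventually different exactly when $f\cap g$ is finite. Fix a recursive bijection $\#\colon{}^{<\omega}\omega\to\omega$, and for $x\in\cantor$ define $e_x\in\baire$ by
\[
e_x(n)=\#(x\res n).
\]
If $x\neq x'$ then $e_x\cap e_{x'}$ is finite. Fix also the partition of $\omega$ into consecutive intervals $I_n$ with $|I_n|=n+1$. A \emph{Sierpi\'nski set} is an uncountable subset of $\cantor$ which meets each null set in a countable set.

An \emph{outer model} of $\V$ is a transitive model $\W\supseteq\V$ of ZFC with the same ordinals; we allow $\W=\V$. Closed and $F_\sigma$ sets of $\V$ come with codes and are reinterpreted in $\W$. Inclusion and disjointness of such sets are absolute. Other sets of reals are not reinterpreted. In particular, an \emph{ed} family $\E\in\V$ is \emph{maximal in $\W$} if each $f\in\baire\cap\W$ has infinite intersection with a member of the set $\E$.

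An \emph{eventually different real over $\V$} is a function which is eventually different from all members of $\baire\cap\V$. If $\W$ contains one, no \emph{ed} family of $\V$ is maximal in $\W$. We use Bartoszy\'nski's characterization of non-meagerness in the following form.

\begin{fct}[{\cite[Section~2.4]{BJ}; see also \cite[Section~7]{BGHR}}]\label{f.barto}
An outer model $\W$ contains no eventually different real over $\V$ if and only if $\baire\cap\V$ (equivalently, $\cantor\cap\V$) is non-meager in $\W$.
\end{fct}

A \emph{slalom} is a function $S$ on $\omega$ with $|S(n)|\leq n+1$ for all $n$. It \emph{captures} $f$ if $f(n)\in S(n)$ for all but finitely many $n$. A forcing has the \emph{Sacks property} if each element of $\baire$ in the extension is captured by a ground model slalom. Such a forcing adds no eventually different real: capture $n\mapsto f\res I_n$ by $S$, and take $g\in\V$ which agrees at the $j$th point of $I_n$ with the $j$th element of $S(n)$.

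For other notation and standard facts see \cite{BJ,Jech,Kanamori,Kechris}.

\section{Sierpi\'nski sets and eventually different reals}\label{s.sierpinski}

We first split the ground model reals into $\cc$ pieces which stay non-meager as long as the whole set does. The proof is a version of a classical argument with Hamel bases.

\begin{lem}\label{l.partition}
There is a partition $\langle Z_i\mid i<\cc\rangle$ of $\baire$ such that each $Z_i$ is non-meager in every outer model in which $\baire\cap\V$ is non-meager.
\end{lem}

\begin{proof}
Adding binary digits modulo $2$ makes $\omega$ a vector space over the two-element field. With pointwise addition $\baire$ is then a vector space of dimension $\cc$, and translations are homeomorphisms. Fix a basis $\langle b_{i,n}\mid i<\cc,\ n\in\omega\rangle$, and let $H_n$ be the span of $\{b_{i,m}\mid i<\cc,\ m<n\}$. Put
\[
Z_{i,n}=\{\langle n\rangle\conc(b_{i,n}+v)\mid v\in H_n\}.
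\]
These sets are pairwise disjoint, because $b_{i,n}+b_{j,n}\notin H_n$ for $i\neq j$. Let $Z_i=\bigcup_n Z_{i,n}$, and add to $Z_0$ all reals not used so far.

Suppose $\baire\cap\V=\bigcup_n H_n$ is non-meager in $\W$. Then some $H_n$ is non-meager in $\W$. For every $i$, the set $Z_{i,n}$ is the image of $H_n$ under a homeomorphism of $\baire$ onto an open subset of $\baire$, so it is non-meager too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.main}]
Work in $\V$ and fix the following data:
\begin{enumerate}[(D1)]
\item a partition $\langle Z_i\mid i<\cc\rangle$ as in Lemma~\ref{l.partition};
\item a bijection $\pi\colon\baire\to X$;
\item an enumeration $\langle F_i\mid i<\cc\rangle$ of $\mathcal F$, possibly with repetitions, and for each $i$ an increasing sequence $\langle F_{i,k}\mid k\in\omega\rangle$ of closed sets with union $F_i$;
\item for each $i$, a sequence $\langle y_{i,l}\mid l\in\omega\rangle$ from $X$ in which every point of $X\setminus F_i$ occurs.
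\end{enumerate}
Define a subset of $\omega\times\omega$ by
\[
B_{i,k}=\bigcup\big\{e_x\mid x\in F_{i,k}\cup\{y_{i,l}\mid l<k\}\big\}.
\]
For every $i<\cc$ and $x\in X$,
\begin{equation}\label{e.absorb}
e_x\subseteq B_{i,k}\quad\text{for all but finitely many }k.
\end{equation}
For $c\in\baire$ and $k\in\omega$ let
\[
u_k(c)=\big(\#(c\res(2k+1)),\ c(2k+1)\big)\in\omega\times\omega.
\]
If $c\in Z_i$, define a partial function $p_c$ and a total function $h_c$ by
\begin{align*}
p_c&=\{u_k(c)\mid k\in\omega,\ u_k(c)\notin B_{i,k}\},\\
h_c&=p_c\cup\big(e_{\pi(c)}\res(\omega\setminus\dom(p_c))\big).
\end{align*}
Our family is $\E=\{h_c\mid c\in\baire\}$.

Suppose $c\neq c'$. Then $\dom(p_c)\cap\dom(p_{c'})$ and $e_{\pi(c)}\cap e_{\pi(c')}$ are finite. By \eqref{e.absorb}, so are $p_c\cap e_{\pi(c')}$ and $p_{c'}\cap e_{\pi(c)}$. Hence $h_c\cap h_{c'}$ is finite, and $\E$ is an \emph{ed} family.

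\medskip

Now work in an outer model $\W$ satisfying (i) and (ii), and let $f\in\baire$. Throughout, $t$ ranges over the elements of ${}^{<\omega}\omega$ of even length. Put
\[
C_t=\{\#(t\conc\langle m\rangle)\mid m\in\omega\}.
\]
This set is infinite, and it meets each $\dom(p_c)$ in at most one point.

Suppose first that for some $t$ and some $x\in X$, the functions $f$ and $e_x$ agree at infinitely many points of $C_t$. If $\pi(c)=x$ then $f\cap h_c$ is infinite, and we are done. We may therefore assume that
\begin{equation}\label{e.off}
(f\res C_t)\cap e_x\text{ is finite for all $t$ and all }x\in X.
\end{equation}
Let
\[
T_t=\{s\in{}^{<\omega}2\mid\lh(s)\in C_t,\ f(\lh(s))=\#(s)\}.
\]
Whenever $T_t$ is infinite, use K\"onig's Lemma to choose $q_t\in\cantor$ each of whose initial segments has infinitely many extensions in $T_t$. By (ii), there is a single $i$ such that $F_i$ contains none of the points $q_t$.

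\begin{clm}\label{c.escape}
If $\lh(t)=2k$, there is $n\in C_t$ with $(n,f(n))\notin B_{i,k}$.
\end{clm}

To see this, note that if $n\in C_t$ and $(n,f(n))\in e_x$, then $x\res n\in T_t$. So if $T_t$ is finite, any sufficiently large $n\in C_t$ will do. If $T_t$ is infinite then $q_t\notin F_{i,k}$, so $q_t$ has an initial segment $r$ which no element of $F_{i,k}$ extends. Infinitely many $s\in T_t$ extend $r$. By \eqref{e.off}, only finitely many of them are initial segments of one of $y_{i,0},\dots,y_{i,k-1}$. Take any other such $s$ and let $n=\lh(s)$. This proves the claim.

For $k_0\in\omega$, consider the open set
\[
O_{k_0}=\{c\in\baire\mid(\exists k\geq k_0)\ u_k(c)\in f\setminus B_{i,k}\}.
\]
It is dense. Indeed, given $t$ of length $2k$ with $k\geq k_0$, take $n=\#(t\conc\langle m\rangle)$ as in Claim~\ref{c.escape}. Every $c$ extending $t\conc\langle m,f(n)\rangle$ satisfies $u_k(c)=(n,f(n))$, and so lies in $O_{k_0}$.

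By (i), Fact~\ref{f.barto} and Lemma~\ref{l.partition}, the set $Z_i$ is non-meager. So some $c\in Z_i$ lies in all the sets $O_{k_0}$. Then $f\cap p_c$ is infinite, and therefore so is $f\cap h_c$.
\end{proof}

To verify condition (ii) we use Rothberger's translation argument \cite{Roth}. For $z\in\cantor$ let
\[
M_z=\{x\in\cantor\mid x\res I_n\neq z\res I_n\text{ for all but finitely many }n\}.
\]
This is a meager $F_\sigma$ set, and it has measure one by the Borel--Cantelli Lemma.

\begin{lem}\label{l.rothberger}
Suppose $\W$ contains no eventually different real over $\V$, and $Q\subseteq\cantor$ is countable in $\W$. Then $Q\cap M_z=\emptyset$ for some $z\in\cantor\cap\V$.
\end{lem}

\begin{proof}
By Fact~\ref{f.barto} there is $z\in\cantor\cap\V$ outside the meager set $\bigcup_{q\in Q}M_q$. Now use that $q\in M_z$ if and only if $z\in M_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sierpinski}]
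Apply Lemma~\ref{l.main} to a Sierpi\'nski set $X$ of size $\cc$ and $\mathcal F=\{M_z\mid z\in\cantor\}$. By Lemma~\ref{l.rothberger}, condition (i) implies condition (ii). So the resulting family is maximal in every outer model without an eventually different real over $\V$, including $\V$ itself. In any other outer model it is not maximal.
\end{proof}

\section{Constructing the co-analytic family}\label{s.coanalytic}

We give the lightface arguments. They remain valid with $\eL[a]$ in place of $\eL$ and with $a$ as a parameter in all definitions.

\begin{prop}\label{p.sigma12}
In $\eL$ there is a $\Sigma^1_2$ \emph{ed} family which is maximal in every outer model containing no eventually different real over $\eL$.
\end{prop}

\begin{proof}
Work in $\eL$. Let $\langle c_\xi\mid\xi<\omega_1\rangle$ and $\langle z_\xi\mid\xi<\omega_1\rangle$ enumerate $\baire$ and $\cantor$ in the order $<_{\eL}$. Let $x_\xi$ be the $<_{\eL}$-least element of
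\[
\bigcap_{\eta\leq\xi}M_{z_\eta}\setminus\{x_\eta\mid\eta<\xi\},
\]
which is a set of measure one. Put $X=\{x_\xi\mid\xi<\omega_1\}$ and $\mathcal F=\{M_z\mid z\in\cantor\}$. Note that $X\setminus M_{z_i}\subseteq\{x_\eta\mid\eta<i\}$. Carry out the proof of Lemma~\ref{l.main} with these choices:
\begin{enumerate}[(D1)]
\item Let $b_\xi$ be the $<_{\eL}$-least element of $\baire$ outside the span of $\{b_\eta\mid\eta<\xi\}$. This gives a basis. Use $b_{i,n}=b_{\omega\cdot i+n}$ in the proof of Lemma~\ref{l.partition}.
\item Let $\pi(c_\xi)=x_\xi$.
\item Let $F_i=M_{z_i}$ and $F_{i,k}=\{x\mid(\forall n\geq k)\ x\res I_n\neq z_i\res I_n\}$.
\item Let $\langle y_{i,l}\mid l\in\omega\rangle$ be the $<_{\eL}$-least enumeration of $\{x_\eta\mid\eta\leq i\}$, with repetitions allowed.
\end{enumerate}
By Lemmas~\ref{l.main} and~\ref{l.rothberger}, the resulting family $\E_0$ has the required indestructibility.

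In each of these definitions we take the $<_{\eL}$-least object with a property which is $\Delta_1$ in the countable sequences already constructed. The map sending an element of $\eL_{\omega_1}$ to its set of $<_{\eL}$-predecessors is $\Sigma_1$ over $\eL_{\omega_1}$. So by the recursion theorem all these sequences are $\Sigma_1$ over $\eL_{\omega_1}$, without parameters.

The index $i$ with $c\in Z_i$ can be read off from $c(0)$ and the expansion of $\langle c(1),c(2),\dots\rangle$ in the basis. It is therefore a $\Sigma_1$ function of $c$. Finally, $h_c$ is uniformly arithmetical in $c$, $\pi(c)$, $z_i$ and $\langle y_{i,l}\mid l\in\omega\rangle$. Thus $\E_0$ is $\Sigma_1$ over the hereditarily countable sets, and so it is $\Sigma^1_2$ (see \cite[Chapter~25]{Jech}).
\end{proof}

To pass to a $\Pi^1_1$ family we use the coding of Fischer and Schrittesser \cite[Theorem~8]{FS}, which follows T\"ornquist's argument for \emph{mad} families \cite{Tor}. We repeat it because we need it for all outer models.

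\begin{proof}[Proof of Theorem~\ref{t.coanalytic}]
Let $\varphi(h)$ be the conjunction of the $\Sigma^1_2$ formula ``$h\in\eL$'' with a $\Sigma^1_2$ formula which defines $\E_0$ in $\eL$. By Shoenfield absoluteness, $\varphi$ defines $\E_0$ in every outer model of $\eL$. By $\Pi^1_1$ uniformization there is a $\Pi^1_1$ formula $R(h,w)$ which, provably in ZFC, defines the graph of a function with domain $\{h\mid\varphi(h)\}$. This function is the same in every outer model as in $\eL$, since $R$ is absolute and the domain does not change.

For $h,w\in\baire$ define $g_{h,w}\in\baire$ by
\[
g_{h,w}(2n)=h(n),\qquad g_{h,w}(2n+1)=\#\big((h\res n)\conc(w\res n)\big),
\]
and let $\E=\{g_{h,w}\mid R(h,w)\}$. The map $(h,w)\mapsto g_{h,w}$ is injective, its range is $\Pi^0_1$, and its inverse is recursive. So $\E$ is $\Pi^1_1$, and its definition gives the same subset of $\eL$ in every outer model. If $h$ and $h'$ are eventually different then so are $g_{h,w}$ and $g_{h',w'}$. Hence $\E$ is an \emph{ed} family.

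(b)$\Rightarrow$(a). Given $f\in\baire$, Proposition~\ref{p.sigma12} gives $h\in\E_0$ which agrees infinitely often with $n\mapsto f(2n)$. If $R(h,w)$ then $f\cap g_{h,w}$ is infinite.

(a)$\Rightarrow$(c). It suffices to see that $\E$ has no perfect subset. If it had one, the inclusion would persist, by $\mathbf\Pi^1_1$ absoluteness, after adding a Cohen real. There the perfect set has non-constructible elements, while the definition of $\E$ still gives a subset of $\eL$.

(c)$\Rightarrow$(b). By the Mansfield--Solovay Theorem (see \cite[Chapter~25]{Jech}), a $\Sigma^1_2$ set without perfect subsets is contained in $\eL$. If a \emph{med} family is contained in $\eL$, there is no eventually different real over $\eL$.
\end{proof}

Write $\E_a$ for the family obtained relative to a real $a$. Both the size and the indestructibility of co-analytic \emph{med} families can now be determined over any ground model.

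\begin{cor}\label{c.size}
\begin{enumerate}[(a)]
\item The least size of a co-analytic \emph{med} family is $\aleph_1$ if $\baire\cap\eL[a]$ is non-meager for some real $a$. Otherwise it is $\cc$.
\item Suppose $a\in\V$ is a real and $\W$ is an outer model containing a new real. If some $\Sigma^1_2(a)$ \emph{med} family of $\V$ is maximal in $\W$, then so is $\E_a$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) In the first case $\E_a$ is maximal, hence uncountable, and it has size at most $\aleph_1$ since it is contained in $\eL[a]$. In the second case every co-analytic \emph{med} family has a perfect subset by Theorem~\ref{t.coanalytic}, and such families exist by \cite{HS}.

(b) Let $\E'$ be the given family. As observed in \cite[Section~3]{FSw}, it has no perfect subset $P$ in $\V$. Otherwise, for each $h\in\E'$ the statement that all elements of $P\setminus\{h\}$ are eventually different from $h$ would persist in $\W$, and a new element of $P$ would contradict maximality. So $\E'\subseteq\eL[a]$ by the Mansfield--Solovay Theorem. Hence $\W$ contains no eventually different real over $\eL[a]$, and Theorem~\ref{t.coanalytic} applies.
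\end{proof}

\section{Martin's Axiom}\label{s.MA}

Under MA and the failure of CH, there is a second way of destroying all \emph{med} families at once.

\begin{defi}
Let $A\in\V$. A \emph{$\V$-measure on $A$} is a non-principal ultrafilter $U$ on $\mathcal P(A)\cap\V$ such that each function $A\to\omega$ in $\V$ is constant on a set in $U$. We call this constant the \emph{$U$-value} of the function.

An outer model $\W$ is \emph{covering} if each countable set of ordinals in $\W$ is contained in a set which is countable in $\V$.
\end{defi}

Every proper forcing extension is covering. We use the following standard consequences of MA (see \cite{BJ,MaSo}). Fewer than $\cc$ null sets have null union. Any fewer than $\cc$ functions are captured by a single slalom, and so some function eventually dominates all of them. If $A\subseteq\cantor$ and $|A|<\cc$, every subset of $A$ is relatively $F_\sigma$. In particular, every \emph{med} family has size $\cc$.

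\begin{thm}\label{t.exact}
Assume \textup{MA}. There is a \emph{med} family $\E$ such that for every covering outer model $\W$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\E$ is maximal in $\W$;
\item some \emph{med} family of $\V$ is maximal in $\W$;
\item $\W$ contains no eventually different real over $\V$, and no $\V$-measure on any $\lambda<\cc^{\V}$.
\end{enumerate}
\end{thm}

\begin{proof}
Enumerate $\cantor$ as $\langle z_\xi\mid\xi<\cc\rangle$ and choose distinct points $x_\xi\in\bigcap_{\eta\leq\xi}M_{z_\eta}$. Let $X=\{x_\xi\mid\xi<\cc\}$, so that $|X\setminus M_z|<\cc$ for every $z$. Let $\mathcal F$ consist of all $F_\sigma$ sets containing all but countably many points of $X$, and let $\E$ be given by Lemma~\ref{l.main}. Since (c) holds for $\W=\V$, the implication (c)$\Rightarrow$(a) will show that $\E$ is a \emph{med} family. The implication (a)$\Rightarrow$(b) is then trivial.

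\medskip

(b)$\Rightarrow$(c). Let $\E'$ be a \emph{med} family of $\V$. An eventually different real destroys it, so suppose $U\in\W$ is a $\V$-measure on $\lambda<\cc^{\V}$. In $\V$, choose distinct $h_\xi\in\E'$ for $\xi<\lambda$. Let $f(n)$ be the $U$-value of $\xi\mapsto h_\xi(n)$.

Given $h\in\E'$, for all but at most one $\xi$ there is a least $m_\xi$ such that $h_\xi(n)\neq h(n)$ for all $n\geq m_\xi$. If $m$ is the $U$-value of $\xi\mapsto m_\xi$, then $f(n)\neq h(n)$ for all $n\geq m$. So $\E'$ is not maximal in $\W$.

\medskip

(c)$\Rightarrow$(a). We verify condition (ii) of Lemma~\ref{l.main}. Let $Q\subseteq\cantor$ be countable in $\W$. By Lemma~\ref{l.rothberger}, take $z\in\V$ with $Q\cap M_z=\emptyset$. The set $A=X\setminus M_z$ has size less than $\cc$ in $\V$.

\begin{clm}\label{c.omit}
Each $q\in Q\setminus A$ lies outside some $F_\sigma$ superset of $A$ coded in $\V$.
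\end{clm}

Suppose this fails for $q$. Let $U$ consist of those $B\in\mathcal P(A)\cap\V$ such that $q$ lies in every $F_\sigma$ superset of $B$ coded in $\V$. Then $U$ is upward closed, it contains $A$, and it contains no finite set.

Let $\langle A_m\mid m\in\omega\rangle\in\V$ be a partition of $A$, with empty pieces allowed. In $\V$, write $A_m=A\cap D_m$ where $D_m$ is $F_\sigma$. By the generalized reduction property of $F_\sigma$ sets \cite[22.16]{Kechris}, we can shrink the $D_m$ to pairwise disjoint $F_\sigma$ sets with the same union. This does not change $A\cap D_m$. Now $q\in D_m$ for exactly one $m$, and $A_{m'}\notin U$ for $m'\neq m$. On the other hand $A_m\in U$: if $D\supseteq A_m$ is $F_\sigma$ and coded in $\V$, then $D\cup\bigcup_{m'\neq m}D_{m'}$ contains $A$, hence $q$, and so $q\in D$.

Thus exactly one piece of each countable partition in $\V$ belongs to $U$. In particular $U$ contains exactly one of $B$ and $A\setminus B$. If $B,B'\in U$, the partition into $B\cap B'$, $B\setminus B'$ and $A\setminus B$ shows that $B\cap B'\in U$. So $U$ is a $\V$-measure on $A$, contrary to (c). This proves the claim.

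Since $\W$ is covering, there is a countable $A_0\subseteq A$ in $\V$ with $Q\cap A\subseteq A_0$. By covering and Claim~\ref{c.omit}, there is also a non-empty countable family in $\V$ of $F_\sigma$ supersets of $A$ whose intersection misses $Q\setminus A$. In $\V$, enumerate this family together with the sets $\cantor\setminus\{x\}$, for $x\in A_0$, as $\langle G_j\mid j\in\omega\rangle$. Then $A\setminus A_0\subseteq\bigcap_j G_j$, and in $\W$ we have $Q\cap\bigcap_j G_j=\emptyset$.

Work in $\V$, and write $G_j$ as an increasing union of closed sets $K_{j,m}$. For $x\in A\setminus A_0$ let $g_x(j)$ be the least $m$ with $x\in K_{j,m}$. Choose $g$ eventually dominating all the $g_x$, and put
\[
F=\bigcup_{g'}\ \bigcap_{j\in\omega}K_{j,g'(j)},
\]
where $g'$ ranges over the countably many finite modifications of $g$. Then $F$ is $F_\sigma$ and contains $A\setminus A_0$, so $F\cup M_z\in\mathcal F$. In $\W$ we still have $F\subseteq\bigcap_j G_j$, so $F\cup M_z$ is disjoint from $Q$.
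\end{proof}

The next lemma shows that a $\V$-measure in a covering model has large cardinal strength. Its first step is Ulam's argument.

\begin{lem}\label{l.wellfounded}
Let $U$ be a $\V$-measure on a cardinal $\lambda$ of $\V$, lying in a covering outer model $\W$. Then $\lambda\geq\aleph_2^{\V}$, and the ultrapower of $\V$ by $U$, formed with functions from $\V$, is well-founded.
\end{lem}

\begin{proof}
Covering implies $\omega_1^{\W}=\omega_1^{\V}$. We first show that each $g\colon\lambda\to\omega_1$ in $\V$ is constant on a set in $U$. If not, then $\{\xi\mid g(\xi)>\beta\}\in U$ for all $\beta<\omega_1$. In $\V$, fix injections $\iota_\alpha\colon\alpha\to\omega$ for $\alpha<\omega_1$. Sending $\beta$ to the $U$-value of $\xi\mapsto\iota_{g(\xi)}(\beta)$ gives an injection of $\omega_1$ into $\omega$ in $\W$, a contradiction. Since $U$ is non-principal, it follows that $\lambda\geq\aleph_2^{\V}$.

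Suppose $\langle g_n\mid n\in\omega\rangle\in\W$ is a sequence of ordinal-valued functions from $\V$ which is strictly decreasing modulo $U$. By covering, all $g_n$ belong to a set $\Gamma\in\V$ of ordinal-valued functions on $\lambda$ which is countable in $\V$. For $g\in\Gamma$, let $\bar g(\xi)$ be the order type of
\[
\{g'(\xi)\mid g'\in\Gamma,\ g'(\xi)<g(\xi)\}.
\]
Each $\bar g_n\colon\lambda\to\omega_1$ is in $\V$, so it has a constant value $\gamma_n$ on a set in $U$. Then $\gamma_0>\gamma_1>\cdots$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.MA}]
Take $\E$ from Theorem~\ref{t.exact}; the first assertion is immediate. For the second, it suffices to show that no proper forcing extension contains a $\V$-measure on a cardinal $\lambda<\cc^{\V}$. If $\cc\leq\aleph_2$, this follows from Lemma~\ref{l.wellfounded}.

Suppose instead that there is no inner model with a measurable cardinal. By the theorems of Dodd and Jensen (see \cite{Dodd} and \cite[Chapter~35]{Jech}), the core model $K$ is then the same in all set-generic extensions, and in none of them is there a non-trivial elementary embedding of $K$ into a transitive class. By Lemma~\ref{l.wellfounded}, a $\V$-measure on $\lambda$ yields an elementary embedding $j$ of $\V$ into a transitive class. The identity on $\lambda$ represents an ordinal outside the range of $j$. So $j\res K$ is non-trivial, a contradiction.
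\end{proof}

\begin{prop}\label{p.measurable}
If a measurable cardinal is consistent, then it is consistent that \textup{MA} holds and a single ccc forcing with the Sacks property destroys every \emph{med} family.
\end{prop}

\begin{proof}
Starting with a measurable $\kappa$, force $\mathrm{MA}+\cc>\kappa$ by ccc forcing, and call the result $\V$. By a theorem of Prikry (see \cite[\S17]{Kanamori}), in $\V$ there is a $\kappa$-complete, $\sigma$-saturated proper ideal $\mathcal I$ on $\kappa$ containing all singletons. The ccc forcing $\mathcal P(\kappa)/\mathcal I$ adds a $\V$-measure $U$ on $\kappa$. By Theorem~\ref{t.exact} it destroys every \emph{med} family.

Let $\dot f$ be a name for an element of $\baire$. For each $n$, represent a maximal antichain deciding $\dot f(n)$ by a countable partition of $\kappa$. Let $f_\xi(n)$ be the value decided by the piece containing $\xi$. Then $\dot f(n)$ is forced to be the $U$-value of $\xi\mapsto f_\xi(n)$. By MA there are a slalom $S$ and numbers $m_\xi$ with $f_\xi(n)\in S(n)$ for all $\xi<\kappa$ and $n\geq m_\xi$. In the extension, $\dot f(n)\in S(n)$ for all $n$ from the $U$-value of $\xi\mapsto m_\xi$ on.
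\end{proof}

Together with Theorem~\ref{t.MA}, this shows that the statement ``MA holds and every \emph{med} family is destroyed by a proper forcing which adds no eventually different real'' is equiconsistent with a measurable cardinal.

\section{Models without optimal families}\label{s.negative}

Let $\V_0$ satisfy CH. Let $\bbQ$ be either Cohen forcing or localization forcing. The latter is the Suslin ccc forcing which adds a slalom capturing all ground model functions (see \cite[Section~3.1]{BJ}). For a well-ordered set $A\in\V_0$, write $\bbP_A$ for the finite support iteration of $\bbQ$ indexed by $A$.

We use the following facts about iterations of Suslin ccc forcing, due to Judah and Shelah \cite{JS}; see also \cite{Brendle}. If $A\subseteq B$ then $\bbP_A$ is a complete subforcing of $\bbP_B$, and the generic real at a coordinate in $A$ is the same for both. Every $\bbP_B$-name for a real is equivalent to a nice $\bbP_A$-name for some countable $A\subseteq B$. An order isomorphism of index sets induces an isomorphism of the iterations, compatibly with restriction to subsets.

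Order $J=\omega_2\times(\omega_1+1)$ lexicographically, and identify $\xi<\omega_2$ with $(\xi,\omega_1)\in J$. Thus $\omega_2$ is a cofinal subset of $J$, and $\omega_1$ new points have been inserted immediately below each of its elements. Let $G$ be $\bbP_J$-generic over $\V_0$, and put
\[
\V=\V_0[G\cap\bbP_{\omega_2}],\qquad\W=\V_0[G].
\]
Then $\W$ is an extension of $\V$ by the ccc forcing $\bbP_J/(G\cap\bbP_{\omega_2})$, and $\cc=\aleph_2$ in $\V$. The next proof is an isomorphism of names argument, as in Kunen's analysis of the Cohen model. The idea of inserting coordinates into an iteration to carry an ``average'' name is Shelah's \cite{Shelah}.

\begin{lem}\label{l.average}
No \emph{ed} family of size $\aleph_2$ in $\V$ is maximal in $\W$.
\end{lem}

\begin{proof}
Work in $\V_0$. Choose $\bbP_{\omega_2}$-names $\dot h_\xi$, for $\xi<\omega_2$, whose values enumerate the family. By mixing names, we may assume that the trivial condition forces them to be pairwise eventually different. Let $\dot h_\xi$ be a nice $\bbP_{A_\xi}$-name, where $A_\xi\subseteq\omega_2$ is countable.

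By Fodor's Lemma and CH, there are a stationary $\Sigma\subseteq\omega_2$ and a countable set $R$ with $A_\xi\cap\xi=R$ for all $\xi\in\Sigma$. By CH there are only $\aleph_1$ nice names over a given countable index set. So after shrinking $\Sigma$ we may assume that for $\xi<\xi'$ in $\Sigma$ we have $A_\xi\subseteq\xi'$, and that there is an order isomorphism $A_\xi\to A_{\xi'}$ carrying $\dot h_\xi$ to $\dot h_{\xi'}$.

Let $\delta$ be the supremum of the first $\omega_1$ elements of $\Sigma$. Choose $D\subseteq\{\delta\}\times\omega_1$ whose order type is the common order type of the sets $A_\xi\setminus R$, for $\xi\in\Sigma$. Let $\dot h$ be the copy of these names $\dot h_\xi$ on $R\cup D$.

Given $\eta<\omega_2$, choose $\xi\in\Sigma\cap\delta$ with $\xi\neq\eta$ and $A_\eta\cap\delta\subseteq\xi$. Both $A_\xi\setminus R$ and $D$ lie above $R\cup(A_\eta\cap\delta)$ and below $A_\eta\setminus\delta$. So there is an order isomorphism
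\[
A_\xi\cup A_\eta\to R\cup D\cup A_\eta
\]
which fixes $R\cup A_\eta$ pointwise. It carries the pair $(\dot h_\xi,\dot h_\eta)$ to $(\dot h,\dot h_\eta)$. Hence $\dot h$ is forced to be eventually different from $\dot h_\eta$, for every $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.negative}]
(a) Let $\bbQ$ be localization forcing. In $\V$, any $\aleph_1$ functions are captured by one slalom. So $\add(\mathcal N)=\cc=\aleph_2$, and every \emph{med} family has size $\aleph_2$. By Lemma~\ref{l.average}, the quotient forcing destroys them all. Each element of $\baire\cap\W$ is added before some coordinate $\xi\in\omega_2$. It is then captured by the generic slalom at $\xi$, which belongs to $\V$. So the quotient has the Sacks property.

(b) Let $\bbQ$ be Cohen forcing, so that $\V$ is the Cohen model, and let $\E\in\V$ be a \emph{med} family. If $|\E|=\aleph_2$, it is not maximal in $\W$ by Lemma~\ref{l.average}. But $\baire\cap\V_0$ is non-meager in the Cohen extension $\W$. So the family given by Theorem~\ref{t.sierpinski} in $\V_0$ is maximal in both $\V$ and $\W$.

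Otherwise $|\E|=\aleph_1$, and $\E\in\V_1=\V_0[G\cap\bbP_\alpha]$ for some $\alpha<\omega_2$. The model $\V_2=\V_0[G\cap\bbP_{\alpha+\omega_1}]$ satisfies CH; let $\E'$ be given by Theorem~\ref{t.sierpinski} in $\V_2$. Force over $\V$ with the eventually different real forcing of $\V_1$, which is still $\sigma$-centered in $\V$. The generic real $d$ destroys $\E$.

By the product lemma, $\V[d]$ is obtained from $\V_1[d]$ by adding the Cohen reals indexed by $[\alpha,\omega_2)$. So those indexed by $[\alpha,\alpha+\omega_1)$ form a non-meager set in $\V[d]$. They belong to $\V_2$. By Fact~\ref{f.barto}, $\E'$ is therefore maximal in $\V[d]$, and hence also in $\V$.
\end{proof}

\section{Open Questions}\label{s.open}

Call a \emph{med} family \emph{optimal} if it remains maximal in every outer model in which some \emph{med} family of the ground model does. Optimal families exist under the hypothesis of Theorem~\ref{t.sierpinski}, and there are none in the Cohen model. Under MA we have proved optimality only for covering outer models.

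\begin{enumerate}
\item Does MA imply that there is an optimal \emph{med} family?
\item Is there an optimal \emph{med} family in the iterated Sacks model?
\item Is it consistent that there is an optimal $\Pi^1_2$ \emph{med} family of size greater than $\aleph_1$ which is indestructible by Sacks forcing?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BJ}
Tomek Bartoszy\'nski and Haim Judah, \emph{Set theory: on the structure of the real line}, A K Peters, Wellesley, MA, 1995.

\bibitem{Brendle}
J\"org Brendle, \emph{Templates and iterations: Luminy 2002 lecture notes}, RIMS K\^oky\^uroku \textbf{1423} (2005).

\bibitem{BGHR}
J\"org Brendle, Osvaldo Guzm\'an, Michael Hru\v{s}\'ak, and Dilip Raghavan, \emph{Combinatorial properties of MAD families}, arXiv:2206.14936.

\bibitem{Dodd}
Anthony Dodd, \emph{The core model}, London Mathematical Society Lecture Note Series, vol.~61, Cambridge University Press, 1982.

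\bibitem{FSc}
Vera Fischer and Lukas Schembecker, \emph{Universally Sacks-indestructible combinatorial families of reals}, arXiv:2312.10000.

\bibitem{FS}
Vera Fischer and David Schrittesser, \emph{A Sacks indestructible co-analytic maximal eventually different family}, arXiv:1811.05574.

\bibitem{FSw}
Vera Fischer and Corey Bacal Switzer, \emph{Tight eventually different families}, arXiv:2104.11291.

\bibitem{HS}
Haim Horowitz and Saharon Shelah, \emph{A Borel maximal eventually different family}, arXiv:1605.07123.

\bibitem{JS}
Jaime I. Ihoda (Haim Judah) and Saharon Shelah, \emph{Souslin forcing}, J. Symbolic Logic \textbf{53} (1988), 1188--1207.

\bibitem{Jech}
Thomas Jech, \emph{Set theory}, third millennium ed., Springer, Berlin, 2003.

\bibitem{Kanamori}
Akihiro Kanamori, \emph{The higher infinite}, second ed., Springer, Berlin, 2003.

\bibitem{Kechris}
Alexander S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

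\bibitem{MaSo}
Donald A. Martin and Robert M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic \textbf{2} (1970), 143--178.

\bibitem{MS}
Julia Millhouse and Lukas Schembecker, \emph{Coanalytic families of functions}, arXiv:2510.07222.

\bibitem{PG}
Jos\'e de Jes\'us Pelayo-G\'omez, \emph{$\mathfrak d=\omega_1$ implies $\mathfrak a=\omega_1$}, arXiv:2610.00639.

\bibitem{Roth}
Fritz Rothberger, \emph{Eine \"Aquivalenz zwischen der Kontinuumhypothese und der Existenz der Lusinschen und Sierpi\'nskischen Mengen}, Fund. Math. \textbf{30} (1938), 215--217.

\bibitem{Sch}
David Schrittesser, \emph{Compactness of maximal eventually different families}, Bull. London Math. Soc. \textbf{50} (2018), 340--348.

\bibitem{Shelah}
Saharon Shelah, \emph{Two cardinal invariants of the continuum ($\mathfrak d<\mathfrak a$) and FS linearly ordered iterated forcing}, Acta Math. \textbf{192} (2004), 187--223.

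\bibitem{Tor}
Asger T\"ornquist, \emph{$\Sigma^1_2$ and $\Pi^1_1$ mad families}, J. Symbolic Logic \textbf{78} (2013), 1181--1182.

\end{thebibliography}

\end{document}
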